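# A weak approximation with asymptotic expansion: a short proof through the forward equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper gives a short proof of the main theorem of Takahashi and Yamada (2016), which bounds the error of a weak approximation of stochastic differential equations (SDEs) obtained by composing small-noise expansions. We build the expansion from derivatives of one Gaussian density and insert it into the forward equation. Integrating the residual in time gives the local error, and the same estimate identifies the Malliavin weights. The proof uses no estimate from Malliavin calculus, no transition density of the diffusion and no smoothing property of its semigroup. It covers all expansion orders, drift scalings, time grids and test functions of the original theorem. Two examples show that the nondegeneracy condition of that theorem has to be read uniformly in space.

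## 1. Introduction

Expectations of diffusion processes, option prices among them, are seldom available in closed form. When the noise carries a small parameter $\varepsilon$, they can be expanded around a Gaussian law, as justified by Watanabe (1987). A single expansion loses accuracy over a long horizon. Takahashi and Yamada (2016), hereafter TY, therefore restart it on each interval of a time grid, in the manner of Kusuoka (2001):
$$
P_Tf\simeq Q^m_{(s_n)}\cdots Q^m_{(s_1)}f .
$$
Here $P_t$ is the diffusion semigroup and $Q^m_{(s)}$ is the expansion of order $m$ over a step of length $s$. Their main result, Theorem 3 of TY, bounds the error in terms of $\varepsilon$ and $n$ for smooth, Lipschitz and bounded Borel $f$.

The proof in TY integrates by parts with respect to the diffusion itself. This requires inverse moments of a Malliavin covariance matrix uniformly in $\varepsilon$, Watanabe's theory, and the calculus of Kusuoka–Stroock functions [Kusuoka (2003)]. Later schemes of this type also rest on Malliavin calculus [e.g., Yamada (2019)].

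The closest analytic work is Lorig, Pagliarani and Pascucci (2015). They expand the backward equation and compose the resulting kernels, using Gaussian bounds for the true fundamental solution. Constantinescu et al. (2010) and Cheng, Mazzucato and Nistor (2021) obtain related estimates in $L^p$-Sobolev spaces, $1<p<\infty$, using Dyson series, analytic semigroups and pseudodifferential calculus. These results concern a fixed uniformly elliptic operator. In the present problem the ellipticity constant is of order $\varepsilon^2$, while the drift may be of order one.

This paper proves the theorem of TY by fixing the starting point and working in the forward variable. The error is then a single time integral, in which every derivative can be moved onto an explicit Gaussian expression. Thus the only estimates needed for $P_t$ are that it does not increase the supremum norm and that it increases Lipschitz constants by at most a bounded factor.

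The individual devices have precedents. The formal small-noise expansion of the forward equation is classical [e.g., Gardiner (1985)], and comparison with an approximate kernel is the first step of the parametrix method [McKean and Singer (1967)]. Our argument parallels the treatment of semiclassical wave packets by raising operators and a residual estimate [Hagedorn (1998), Hagedorn and Joye (1999)], with the Markov property in place of unitarity. Lorig, Pagliarani and Pascucci (2015) also trade multiplication of a Gaussian for differentiation, and Siopacha and Teichmann (2011) view Malliavin weights as Taylor coefficients. The final summation over the grid is that of Kusuoka and TY. Our contribution is to combine these devices into an elementary proof that is uniform in $\varepsilon$.

Section 2 defines the scheme and a class of Gaussian functions. Section 3 constructs the expansion and states Theorems 1, 2 and 3, which are proved in the Appendix. Section 4 contains examples, which the proofs do not use, and Section 5 concludes.

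## 2. Preparation

Let $B$ be a $d$-dimensional Brownian motion. For $\varepsilon\in(0,1]$ and $\kappa\in\{0,1,2\}$, consider the SDE on $\mathbf R^N$
$$
X_t^{x,\varepsilon}=x+\varepsilon^\kappa\int_0^t b(X_s^{x,\varepsilon})\,ds+\varepsilon\sum_{j=1}^d\int_0^tV_j(X_s^{x,\varepsilon})\,dB_s^j. \tag{2.1}
$$
The vector fields $b,V_1,\dots,V_d$ belong to $C_b^\infty$, that is, they are bounded together with all their derivatives. Put $A=\sum_jV_jV_j^\top$ and $P_tf(x)=E[f(X_t^{x,\varepsilon})]$. We assume:

**[H]** $\ \inf_x\det A(x)>0$. Equivalently, $A(x)\ge\lambda I$ for some $\lambda>0$ and all $x$.

**Remark 1.** TY write this condition as $\det A(x)>0$ for all $x$, but they use it uniformly. The proof of their Proposition 1 bounds $t$ times the inverse Malliavin covariance uniformly in $(t,x)$, and this matrix tends to $\varepsilon^{-2}A(x)^{-1}$ as $t\downarrow0$. Section 4.2 shows that all three parts of their theorem are false under the pointwise reading.

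Fix $T>0$ and an integer $m\ge1$. Times lie in $[0,T]$. Constants $C$ never depend on the time, the starting point $x$, $\varepsilon$, the number of steps or the test function. We write $[f]_0=\|f\|_\infty$, and $[f]_1$ for the Lipschitz constant of $f$. Also, $\langle u,w\rangle=\int uw\,dy$ and $A:\nabla^2=\sum_{i,l} A^{il}\partial_i\partial_l$, and a star denotes the formal adjoint in $y$.

We use three textbook facts, none of which needs ellipticity [Friedman (1975), Chapter 5; Krylov (1980), Chapter 2].

**(F1)** For $f\in C_b^\infty$, the function $P_tf(x)$ belongs to $C_b^{1,2}([0,T]\times\mathbf R^N)$ and solves $\partial_tP_tf=(\frac{\varepsilon^2}{2}A:\nabla^2+\varepsilon^\kappa b\cdot\nabla)P_tf$.

**(F2)** $E|X_t^{x,\varepsilon}-X_t^{x',\varepsilon}|\le C|x-x'|$. Hence $[P_tf]_\theta\le C[f]_\theta$ for $\theta=0,1$.

**(F3)** The map $\varepsilon\mapsto X_t^{x,\varepsilon}$ is smooth from $[0,1]$ into every $L^p$, $p<\infty$. Its derivatives are found by differentiating (2.1).

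### 2.1. The approximate operator

Set
$$
x_t=X_t^{x,0},\qquad X_t^{(i)}=\frac1{i!}\,\partial_\varepsilon^iX_t^{x,\varepsilon}\Big|_{\varepsilon=0},\qquad Y_t^\varepsilon=\frac{X_t^{x,\varepsilon}-x_t}{\varepsilon},\qquad Y_t^0=X_t^{(1)}.
$$
Thus $\dot x_t=b(x_t)$ if $\kappa=0$, and $x_t=x$ otherwise. The operator of TY is
$$
Q^m_{(t)}f(x)=\sum_{j=0}^m\varepsilon^jE\big[f(x_t+\varepsilon Y_t^0)\,\Phi_t^j\big],\qquad \Phi^0_t=1. \tag{2.2}
$$
The Malliavin weights $\Phi_t^j$, $j\ge1$, are constructed so that, for $g\in C_b^\infty$,
$$
E\big[g(Y_t^0)\Phi_t^j\big]=\sum_{k=1}^j\frac1{k!}\sum_{\substack{i_1+\dots+i_k=j+k\\ i_1,\dots,i_k\ge2}}E\Big[\nabla^kg(Y_t^0)\big(X_t^{(i_1)},\dots,X_t^{(i_k)}\big)\Big]. \tag{2.3}
$$
TY obtain them by integrating each term on the right by parts. All square-integrable weights satisfying (2.3) give the same operator, so we take (2.3) as the definition. Our proof will also produce such weights.

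By (F3), $Y_t^\varepsilon=Y_t^0+\sum_{i=1}^m\varepsilon^iX_t^{(i+1)}+O(\varepsilon^{m+1})$ in every $L^p$. By Taylor's formula for $g$, the identities (2.3) for $j\le m$ therefore say exactly that, for fixed $t$, $x$ and $g$,
$$
E[g(Y_t^\varepsilon)]=\sum_{j=0}^m\varepsilon^jE\big[g(Y_t^0)\Phi_t^j\big]+o(\varepsilon^m)\qquad(\varepsilon\downarrow0). \tag{2.4}
$$

### 2.2. The space $\mathcal G_r$

The process $Y^0$ starts at $0$ and solves
$$
dY_t^0=(\mu+M_tY_t^0)\,dt+\sum_jV_j(x_t)\,dB_t^j .
$$
Here $\mu=b(x)$ if $\kappa=1$, and $\mu=0$ otherwise. The matrix $M_t$ is the Jacobian of $b$ at $x_t$ if $\kappa=0$, and is $0$ otherwise. Let $\dot J_t=M_tJ_t$, $J_0=I$. Then $Y_t^0$ is Gaussian with mean $t\mu$ and covariance
$$
\Sigma_t=\int_0^tJ_tJ_s^{-1}A(x_s)(J_tJ_s^{-1})^\top ds,\qquad C^{-1}tI\le\Sigma_t\le CtI. \tag{2.5}
$$
The bounds hold because $J_t$ and $J_t^{-1}$ are bounded. This is our only use of [H].

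The density $\phi(t,y)$ of $Y_t^0$ satisfies $\partial_t\phi=L_0^*\phi$, where
$$
L_0=\tfrac12A(x_t):\nabla^2+(\mu+M_ty)\cdot\nabla .
$$
Let $D_l=(J_te_l)\cdot\nabla$ be the derivative in $y$ along the $l$th column of $J_t$, and write $D^\alpha=D_1^{\alpha_1}\cdots D_N^{\alpha_N}$. The next definition plays the role that the Kusuoka–Stroock classes play in TY.

**Definition 1.** For $r\in\mathbf Z$, let $\mathcal G_r$ be the space of finite sums
$$
u(t,y)=\sum_\alpha c_\alpha(t)D^\alpha\phi(t,y),\qquad |c_\alpha(t)|\le Ct^{(r+|\alpha|)/2}.
$$
The coefficients may depend on $x$. They are continuous in $(t,x)\in(0,T]\times\mathbf R^N$, and the bound is uniform in $x$.

Since $t\le T$, we have $\mathcal G_{r+1}\subset\mathcal G_r$.

**Lemma 1.** *Let $u=\sum c_\alpha D^\alpha\phi\in\mathcal G_r$.*

1. *$\partial_iu\in\mathcal G_{r-1}$ and $y_iu\in\mathcal G_{r+1}$.*
2. *$\int|u|\,dy\le(\int u^2/\phi\,dy)^{1/2}\le Ct^{r/2}$.*
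3. *If $r\ge-1$, then $\mathcal Iu:=\sum_\alpha\big(\int_0^tc_\alpha(s)\,ds\big)D^\alpha\phi$ belongs to $\mathcal G_{r+2}$, and $(\partial_t-L_0^*)\mathcal Iu=u$.*

*Proof.* 1. Each $\partial_i$ is a combination of the $D_l$ with bounded coefficients, which gives the first claim. Hence the components of $y\phi=t\mu\phi-\Sigma_t\nabla\phi$ lie in $\mathcal G_1$. The second claim follows from
$$
y_iD^\alpha\phi=D^\alpha(y_i\phi)-\sum_l\alpha_l(J_t)_{il}D^{\alpha-e_l}\phi\in\mathcal G_{1-|\alpha|}.
$$

2. The first inequality is Cauchy–Schwarz. By (2.5), $t^{|\alpha|/2}D^\alpha\phi/\phi$ is a polynomial with bounded coefficients in $\Sigma_t^{-1/2}(y-t\mu)$. This vector is standard normal under $\phi\,dy$, which gives the second inequality.

3. The commutator of $\partial_t-L_0^*$ with $D_l$ is $(\dot J_te_l-M_tJ_te_l)\cdot\nabla=0$. So $\partial_t-L_0^*$ annihilates every $D^\alpha\phi$ and only differentiates the coefficients. These are integrable at $0$ because $r\ge-1$, and integration gains a factor $t$. ∎

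## 3. Weak approximation through the forward equation

The generator of $Y^\varepsilon$ is
$$
L^\varepsilon=\tfrac12A(x_t+\varepsilon y):\nabla^2+\varepsilon^{-1}\big(\varepsilon^\kappa b(x_t+\varepsilon y)-\dot x_t\big)\cdot\nabla .
$$
For $h=A$ or $h=b$, let $h_p(y)$ be the homogeneous term of degree $p$ in the Taylor series of $y\mapsto h(x_t+y)$, with $h_{-1}=0$. The coefficient of $\varepsilon^i$ in $L^\varepsilon$ is
$$
L_i=\tfrac12A_i(y):\nabla^2+b_{i+1-\kappa}(y)\cdot\nabla,\qquad i\ge0.
$$
For $i=0$ this is the operator of Section 2.2. Define
$$
u_0=\phi,\qquad u_j=\mathcal I\Big(\sum_{i=1}^jL_i^*u_{j-i}\Big),\qquad q=\sum_{j=0}^m\varepsilon^ju_j. \tag{3.1}
$$
The functions $u_j$ do not depend on $\varepsilon$.

**Lemma 2.** *We have $u_j\in\mathcal G_j$ and $\partial_tu_j=\sum_{i=0}^jL_i^*u_{j-i}$. For $j\ge1$, also $\int u_j\,dy=0$.*

*Proof.* By part 1 of Lemma 1, the two terms of $L_i^*$ raise the index $r$ by $i-2$ and by $i-\kappa\ge i-2$. By induction, the argument of $\mathcal I$ in (3.1) lies in $\mathcal G_{j-2}$, so part 3 applies.

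The integral of $\sum c_\alpha D^\alpha\phi$ is $c_0$. The argument of $\mathcal I$ is a divergence, so its coefficient $c_0$ vanishes. Hence so does that of $u_j$. ∎

The first theorem gives the local error.

**Theorem 1.** *Assume [H]. Let $\theta\in\{0,1\}$ and let $f$ be a Borel function with $[f]_\theta<\infty$. Then, for $s\in(0,T]$ and $x\in\mathbf R^N$,*
$$
\Big|P_sf(x)-\int f(x_s+\varepsilon y)\,q(s,y)\,dy\Big|\le C(\varepsilon\sqrt s)^{m+1+\theta}[f]_\theta. \tag{3.2}
$$

The proof is in Appendix A. The second theorem identifies the integral in (3.2) with the operator of TY and shows that this operator is stable.

**Theorem 2.** *Assume [H]. Then $E[\Phi_s^j\mid Y_s^0=y]=u_j(s,y)/\phi(s,y)$ for $j\le m$, so that*
$$
Q^m_{(s)}f(x)=\int f(x_s+\varepsilon y)\,q(s,y)\,dy. \tag{3.3}
$$
*Moreover, for bounded Borel $f$,*
$$
\|Q^m_{(s)}f\|_\infty\le(1+C\varepsilon^2s)\|f\|_\infty. \tag{3.4}
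$$

The proof is in Appendix B.

**Remark 2.** Appendix C of TY calls $Q^m$ a Markov operator. Its kernel changes sign in general (see Section 4.1), so a bound such as (3.4) is needed to control products of $n$ such operators.

Now let $\gamma>0$, $t_k=k^\gamma T/n^\gamma$ and $s_k=t_k-t_{k-1}$. For an integer $a\ge0$, put
$$
\rho_a(n)=\begin{cases}
n^{-\gamma(a+2)/2},&0<\gamma<a/(a+2),\\
n^{-a/2}(1+\log n),&\gamma=a/(a+2),\\
n^{-a/2},&\gamma>a/(a+2).
\end{cases}
$$

**Theorem 3.** *Assume [H]. There is a constant $C$, depending only on $T,\gamma,m$ and the coefficients of (2.1), such that the following hold for all $n\ge1$ and $\varepsilon\in(0,1]$.*

1. *For every Lipschitz function $f$, bounded or not, and in particular for every $f\in C_b^\infty$,*
$$
\big\|P_Tf-Q^m_{(s_n)}\cdots Q^m_{(s_1)}f\big\|_\infty\le C\varepsilon^{m+2}\rho_m(n)\,[f]_1 .
$$
2. *For every bounded Borel function $f$,*
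$$
\big\|P_Tf-Q^m_{(s_n)}\cdots Q^m_{(s_1)}f\big\|_\infty\le C\varepsilon^{m+1}\rho_{m-1}(n)\,\|f\|_\infty .
$$

The proof is in Appendix C.

**Remark 3.** Part 1 contains parts 1 and 2 of Theorem 3 of TY, which have $\varepsilon^{m+1}$ in place of $\varepsilon^{m+2}$. Part 2 is their part 3.

## 4. Examples

### 4.1. Computation of a Malliavin weight

Take the local volatility model $N=d=1$, $b=0$, $V_1=\sigma$, and evaluate $\sigma,\sigma'$ at $x$. Then
$$
L_1^*\phi=\sigma\sigma'\,\partial^2(y\phi)=-t\sigma^3\sigma'\,\partial^3\phi,\qquad u_1=-\tfrac12t^2\sigma^3\sigma'\,\partial^3\phi .
$$
At $y=Y_t^0=\sigma B_t$, the ratio $u_1/\phi$ equals $\sigma'(B_t^3-3tB_t)/(2t)$, the usual first-order weight. It is cubic, so the kernel of $Q^1_{(t)}$ changes sign whenever $\sigma'\ne0$.

### 4.2. Pointwise nondegeneracy is not enough

In both examples below, $\varepsilon=T=\gamma=1$ and $\sigma(z)=1/(1+z^2)$. The coefficients are in $C_b^\infty$, and $\det A=\sigma^2>0$ everywhere.

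**A smooth test function, for any $m\ge1$.** Let $N=d=1$, $\kappa=2$, $b=1$ and $V_1=\sigma$. Put $s=1/n$ and $Q=Q^m_{(s)}$.

Differentiating (2.1) shows that each $X_s^{(i)}$, $i\ge1$, is a polynomial in $\sigma(x),\sigma'(x),\dots$. Its coefficients are random variables that have all moments and do not depend on $x$. Its constant term is $s$ for $i=2$ and $0$ otherwise. By (2.3), for $h\in C_b^\infty$,
$$
Qh(x)=\sum_{k=0}^mE\big[h^{(k)}(x+\sigma(x)B_s)\,G_k(x)\big],
$$
where $G_k$ is a polynomial of the same kind with constant term $s^k/k!$.

Let $\pi_m(z)=\sum_{k\le m}z^k/k!$ and $S=\pi_m(s\,d/dx)$. The formula shows that $Q$ preserves $C_b^\infty$, and that $(Q-S)h$ vanishes at infinity together with all its derivatives. Hence, for $f\in C_b^\infty$,
$$
Q^nf-S^nf=\sum_{l=0}^{n-1}S^l(Q-S)Q^{n-1-l}f
$$
vanishes at infinity.

Take $f(x)=\sum_{k\ge1}e^{-\sqrt k}\cos kx$, and choose an integer $K\ge1$ with $|\pi_m(\mathrm iK)|\ge2$. The function $S^nf$ is periodic, and its Fourier coefficient at frequency $Kn$ gives
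$$
\|Q^nf\|_\infty\ge\|S^nf\|_\infty\ge2^{n-1}e^{-\sqrt{Kn}}\longrightarrow\infty .
$$
Since $f$ is smooth, Lipschitz and bounded, all three parts of the theorem of TY fail.

**No drift, hence any $\kappa$.** Let $N=d=2$, $m=n=1$, $b=0$, $V_1=(1,\sin x_1)$ and $V_2=(0,\sigma(x_1))$. Start at $x=(2\pi l,0)$ with $l\in\mathbf N$, evaluate $\sigma,\sigma'$ at $2\pi l$, and write $B_1=(\xi,\eta)$.

Then $E[X_1^{(2)}\mid B_1]=\frac12(0,\ \xi^2-1+\sigma'\xi\eta)$. Integrating (2.3) by parts in $\eta$ gives
$$
Q^1_{(1)}f(x)=E\Big[f(2\pi l+\xi,\sigma\eta)\Big(1+\frac{(\xi^2-1)\eta+\sigma'\xi(\eta^2-1)}{2\sigma}\Big)\Big].
$$
For $f=\cos x_1\operatorname{sign}x_2$, this equals $-1/(\sigma\sqrt{2\pi e})$, which is unbounded in $l$. So the bound for Borel functions fails already for one step.

## 5. Concluding remarks

The theorem of Takahashi and Yamada follows from the backward equation (F1), Taylor's formula and the rules of Lemma 1 for derivatives of a Gaussian. Ellipticity enters only through the deterministic matrix in (2.5). The recursion (3.1) also computes the weights by ordinary time integrals, without conditional expectations of iterated stochastic integrals. Finally, estimate (C.1) below holds for an arbitrary partition of $[0,T]$.

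## Appendix A: Proof of Theorem 1

It suffices to treat $f\in C_b^\infty$. Indeed, the left side of (3.2) is $|\int f\,d\nu|$ for a finite signed measure $\nu$ with a finite first moment. For $\theta=0$, smooth test functions already determine the total variation of $\nu$. For $\theta=1$, truncate and mollify $f$, which does not increase $[f]_1$, and use dominated convergence.

*Step 1: the error formula.* Put $w(t,y)=(P_{s-t}f)(x_t+\varepsilon y)$. By (F1) and (F2),
$$
\partial_tw=-L^\varepsilon w,\qquad [w(t,\cdot)]_\theta\le C\varepsilon^\theta[f]_\theta. \tag{A.1}
$$
For $i\ge1$, let $R_i=L^\varepsilon-\sum_{l<i}\varepsilon^lL_l$. Lemma 2 gives, for $0<t\le s$,
$$
\frac d{dt}\langle q,w\rangle=\sum_{l+j\le m}\varepsilon^{l+j}\langle u_j,L_lw\rangle-\sum_{j\le m}\varepsilon^j\langle u_j,L^\varepsilon w\rangle=-\sum_{j=0}^m\varepsilon^j\langle u_j,R_{m+1-j}w\rangle .
$$
The differentiation and the integrations by parts are justified because $w\in C_b^{1,2}$ and each $u_j$ is a polynomial times a Gaussian.

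As $t\downarrow0$, we have $\langle u_0,w\rangle=E[w(t,Y_t^0)]\to P_sf(x)$, while $\langle u_j,w\rangle=O(t^{j/2})$ for $j\ge1$. Therefore
$$
P_sf(x)-\int f(x_s+\varepsilon y)\,q(s,y)\,dy=\sum_{j=0}^m\varepsilon^j\int_0^s\langle u_j,R_{m+1-j}w\rangle\,dt. \tag{A.2}
$$
The integrals converge absolutely by the next step.

*Step 2: the residual.* For $h=A$ or $h=b$ and $p\ge0$, let $\tilde h_p(y)=h(x_t+\varepsilon y)-\sum_{l<p}\varepsilon^lh_l(y)$. Then
$$
R_i=\tfrac12\tilde A_i:\nabla^2+\varepsilon^{\kappa-1}\,\tilde b_{i+1-\kappa}\cdot\nabla .
$$
Taylor's formula and $\varepsilon\le1$ give the first of the following bounds, and parts 1 and 2 of Lemma 1 give the second:
$$
|\partial^\beta\tilde h_p(y)|\le C\varepsilon^p|y|^{\max(p-|\beta|,0)},\qquad \int|y|^p|\partial^\beta u_j|\,dy\le Ct^{(j+p-|\beta|)/2}.
$$
By Leibniz's rule and $t\le T$,
$$
\int\big|\partial^\beta(\tilde h_pu_j)\big|\,dy\le C\varepsilon^pt^{(j+p-|\beta|)/2}. \tag{A.3}
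$$

In $\langle u_j,R_iw\rangle$, integrate by parts until exactly $\theta$ derivatives remain on $w$. Apply (A.3) with $(p,|\beta|)=(i,\,2-\theta)$ to the second-order term, and with $(p,|\beta|)=(i+1-\kappa,\,1-\theta)$ to the first-order term. This gives
$$
|\langle u_j,R_iw\rangle|\le C\varepsilon^i\big(t^{(i+j+\theta-2)/2}+t^{(i+j+\theta-\kappa)/2}\big)[w(t,\cdot)]_\theta .
$$
Now take $i+j=m+1$, and use $\kappa\le2$ and (A.1). The right side of (A.2) is bounded in absolute value by
$$
C\varepsilon^{m+1+\theta}[f]_\theta\int_0^st^{(m-1+\theta)/2}\,dt\le C(\varepsilon\sqrt s)^{m+1+\theta}[f]_\theta . \qquad∎
$$

## Appendix B: Proof of Theorem 2

Fix $s$, $x$ and $g\in C_b^\infty$. Apply Theorem 1 with $\theta=0$ to $f(z)=g((z-x_s)/\varepsilon)$. Since $\|f\|_\infty=\|g\|_\infty$,
$$
E[g(Y_s^\varepsilon)]=\sum_{j=0}^m\varepsilon^j\langle u_j(s,\cdot),g\rangle+O(\varepsilon^{m+1}).
$$
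Thus the variables $(u_j/\phi)(s,Y_s^0)$ satisfy (2.4), and hence (2.3). For any weights satisfying (2.3), comparing coefficients with (2.4) gives $E[g(Y_s^0)\Phi_s^j]=\langle u_j(s,\cdot),g\rangle$. As $g$ is arbitrary, the first assertion and (3.3) follow.

For (3.4) we use a familiar second-moment device for weights of mean one. By Lemma 2, $\int(q-\phi)\,dy=0$. Cauchy–Schwarz and part 2 of Lemma 1 then give
$$
\Big(\int|q|\,dy\Big)^2\le\int\frac{q^2}{\phi}\,dy=1+\int\frac{(q-\phi)^2}{\phi}\,dy\le1+C\sum_{j=1}^m(\varepsilon^2s)^j\le1+C\varepsilon^2s . \qquad∎
$$

## Appendix C: Proof of Theorem 3

Let $\theta=1$ in part 1 and $\theta=0$ in part 2. By (3.3), $Q^m_{(s)}$ preserves the class of Borel functions of at most linear growth, and so does $P_s$. The errors $\Delta_k=P_{t_k}f-Q^m_{(s_k)}\cdots Q^m_{(s_1)}f$ satisfy $\Delta_0=0$ and
$$
\Delta_k=Q^m_{(s_k)}\Delta_{k-1}+\big(P_{s_k}-Q^m_{(s_k)}\big)P_{t_{k-1}}f .
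$$
By Theorems 1 and 2 and (F2),
$$
\|\Delta_k\|_\infty\le(1+Cs_k)\|\Delta_{k-1}\|_\infty+C(\varepsilon\sqrt{s_k})^{m+1+\theta}[f]_\theta .
$$
Since $\prod_k(1+Cs_k)\le e^{CT}$, we obtain, with $a=m-1+\theta$,
$$
\|\Delta_n\|_\infty\le C\varepsilon^{m+1+\theta}[f]_\theta\sum_{k=1}^ns_k^{(a+2)/2}. \tag{C.1}
$$

On the given grid, $s_k\le\max(1,\gamma)\,Tk^{\gamma-1}n^{-\gamma}$. So the sum in (C.1) is at most
$$
Cn^{-\gamma(a+2)/2}\sum_{k=1}^nk^{(\gamma-1)(a+2)/2}.
$$
The exponent of $k$ is below, equal to or above $-1$ according as $\gamma$ is below, equal to or above $a/(a+2)$. In these three cases the last sum is $O(1)$, $O(1+\log n)$ and $O(n^{1+(\gamma-1)(a+2)/2})$, respectively. Hence the sum in (C.1) is at most $C\rho_a(n)$. ∎
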